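\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\g}{\mathfrak g}
\newcommand{\pf}{\mathfrak p}
\newcommand{\mf}{\mathfrak m}
\newcommand{\af}{\mathfrak a}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\Nb}{\mathbf N}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Cb}{\mathbf C}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Bc}{\mathcal B}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
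\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title[Hilbert series over Lie algebroids]{Rationality of Hilbert series over
Lie algebroids on noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hilbert series of a module over a Lie algebroid, of finite type
over the base ring, is rational for every commutative noetherian ring and every
ideal of definition. K\"allstr\"om and Tadesse proved this for local systems over
a class of local rings of characteristic $0$. Over a local ring we show that one
period serves for all modules. We also determine the order of the pole at $t=1$;
in characteristic $0$ it is given by the action of a differential Galois group on
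a tangent cone. The main step is a Hilbert--Serre theorem for lengths in an
arbitrary Tannakian category of characteristic $0$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $A$ be a commutative noetherian ring, $\g$ a Lie algebroid over $A$, and $M$
a $\g$-module that is finitely generated over $A$. We write $\ell_\g$ for length
in the category of $\g$-modules. A $\g$-invariant ideal $J$ is an {\it ideal of
definition} for $M$ if $\ell_\g(M/JM)<\infty$. All the quotients $J^nM/J^{n+1}M$
then have finite length, and we are concerned with the Hilbert series
\[
 H^J_M(t)=\sum_{n\geq0}\ell_\g(J^nM/J^{n+1}M)\,t^n .
\]
This series was introduced by K\"allstr\"om and Tadesse, who proved that it is
rational under two assumptions \cite[Th.~3.15]{KT}. The first is that $A$ is
{\it allowed}: it is a quotient of a regular local ring with enough derivations
and an algebraically closed coefficient field of characteristic $0$. The second
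is that $M$ is a {\it local system} along $\sqrt J$, which means that the lengths
in question do not change when one passes to modules over the fibre Lie algebra.
This fails already for the Airy equation. In \cite[Rem.~3.16\,(3)]{KT} they
announce, without proof, an extension to all modules of finite type over local
rings, to be obtained from a Tannakian theorem and a field extension that produces
local systems. We know of no published proof. The later note \cite{K} concerns the
finite generation of invariants and does not treat lengths.

We remove both assumptions. The ring need not be local or contain a field, and
$\g$ need not be finitely generated.

\begin{intromain}
Let $J$ be an ideal of definition for $M$, with $M\neq JM$. Then
\[
 H^J_M(t)=\frac{f(t)}{(1-t^q)^d},\qquad f\in\Zb[t],\quad f(1)>0,
\]
and $\ell_\g(M/J^{n+1}M)$ is a quasi-polynomial of degree $d$ for high $n$. If $A$
is local, or if $\ell_\g(A/J)<\infty$, then $q$ can be chosen independently of $M$.
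\end{intromain}

There is also a version for several ideals (Corollary~\ref{several}). The integer
$d$ is the dimension of $M$ in the sense of \cite[Def.~3.17]{KT}, and we compute
it in Theorem~\ref{dimension}. To describe the answer, let $A$ be local and let
$\pf$ be its largest proper invariant ideal. If $A/\pf$ has characteristic $p>0$,
then $d=\dim M$, and one can take $q=p$. If $A/\pf$ has characteristic $0$, the
differential Galois group of $\pf/\pf^2$ acts on a form of the tangent cone of $M$
along $\pf$, and
\[
 d=\max_Z\bigl(\dim Z-\max_{z\in Z}\dim Uz\bigr).
\]
Here $Z$ runs over the components of the cone, and $U$ is a maximal unipotent
subgroup of a Levi subgroup of the identity component.

From \cite{KT} we take the suggestion to use Tannakian theory, and the method of
first making the modules semisimple and then taking highest weight vectors
\cite[Th.~3.9]{KT}. That method suffices for connected groups over algebraically
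closed fields. In our situation the group can be disconnected, the field of
constants is arbitrary, and the category need not be neutral. Neither passing to
the identity component nor extending the constants preserves lengths, and new poles
really do appear. In Example~\ref{dihedral} poles occur at roots of unity of every
order for a fixed allowed ring of dimension $3$ and a fixed ideal. We deal with
this by sorting the highest weights according to their stabilizers in a group of
semilinear automorphisms. M\"obius inversion then leads to finitely many graded
modules, each of which is finite over a ring generated by semi-invariants.

Section~\ref{sec-modules} contains the facts that we need about modules of finite
length. The result on Tannakian categories (Theorem~\ref{tannaka}) is proved in
Section~\ref{sec-tannaka} and applied to Lie algebroids in
Section~\ref{sec-hilbert}. The examples in Section~\ref{sec-examples} show the
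limits of these results.

\section{Lie algebroids and modules of finite length}\label{sec-modules}
\subsection{Maximal invariant ideals}
Throughout, $A$ is a commutative noetherian ring. A {\it Lie algebroid} over $A$ is
an $A$-module $\g$ with a Lie ring structure and an $A$-linear Lie homomorphism
$\alpha:\g\to\Der(A)$, subject to
$[\delta,a\eta]=\alpha(\delta)(a)\eta+a[\delta,\eta]$. A {\it $\g$-module} is an
$A$-module $M$ with an $A$-linear Lie homomorphism $\g\to\End_\Zb(M)$ such that
$\delta(am)=\alpha(\delta)(a)m+a\delta(m)$. We do not specify a base ring, since it
has no effect on submodules. A $\g$-module is {\it finite} if it is finitely
generated over $A$.

An ideal is {\it $\g$-maximal} if it is maximal among the proper invariant ideals.
Distinct $\g$-maximal ideals are comaximal, so a local ring has exactly one. The
next two propositions adapt \cite[Props.~2.11, 2.12]{KT}.

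\begin{proposition}\label{simple}
Let $\pf$ be $\g$-maximal, put $R=A/\pf$, and let $\Cc_\pf$ be the category of
finite $\g$-modules killed by $\pf$.
\begin{enumerate}
\item The ring of constants $k=R^\g$ is a field. If its characteristic is $0$, then
$R$ is a domain. Otherwise $R$ is local and artinian.
\item Every object of $\Cc_\pf$ is projective of constant rank over $R$, and its
length is at most its rank.
\item With the product $\otimes_R$, the category $\Cc_\pf$ is Tannakian over $k$.
\end{enumerate}
\end{proposition}

Recall that a Tannakian category over $k$ is a rigid abelian $k$-linear symmetric
tensor category with $\End(\mathbf 1)=k$ that has a {\it fibre functor}, that is,
an exact $k$-linear tensor functor to the vector spaces over some extension field
of $k$ \cite{D}.

\begin{proof}
(1): A non-zero constant generates an invariant ideal, so it is a unit, and its
inverse is a constant. The minimal primes of a noetherian $\Qb$-algebra are stable
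under all derivations \cite{Se}, so in characteristic $0$ the zero ideal of $R$ is
prime. In characteristic $p$ we have $x^p\in k$ for all $x\in R$, so every element
is a unit or nilpotent.

(2): Let $X\in\Cc_\pf$, $\delta\in\g$ and $\epsilon^2=0$. Then $1+\epsilon\delta$
gives compatible automorphisms of $R[\epsilon]$ and $X[\epsilon]$, and so preserves
the Fitting ideals of $X[\epsilon]$. Hence the Fitting ideals of $X$ are invariant,
and each is $0$ or $R$. This means that $X$ is projective of constant rank. The
bound follows since the rank is additive.

(3): By (2) the category is rigid, and reduction modulo a maximal ideal of $R$ is a
fibre functor.
\end{proof}

\begin{proposition}\label{finite-length}
The annihilator of a simple finite $\g$-module is $\g$-maximal. A finite
$\g$-module has finite length if and only if it is killed by a product of
$\g$-maximal ideals.
\end{proposition}
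\begin{proof}
Let $X$ be simple and finite. Its annihilator is invariant. If an invariant ideal
$I$ contains $\Ann X$ strictly, then $IX=X$. So $1+x\in\Ann X\subset I$ for some
$x\in I$, and $I=A$. A module of finite length is killed by the product of the
annihilators of its composition factors. Conversely, if $\pf_1\cdots\pf_rX=0$,
filter $X$ by the submodules $\pf_1\cdots\pf_iX$ and use
Proposition~\ref{simple}\,(2).
\end{proof}

\subsection{Ideals of definition}
Let $J$ be an ideal of definition for a finite $\g$-module $M$. We denote by
$\Sigma(J,M)$ the set of annihilators of the composition factors of $M/JM$. It is a
finite set of $\g$-maximal ideals containing $J+\Ann M$, and
\begin{equation}\label{killed}
 IM\subset JM\quad\text{for some product $I$ of members of $\Sigma(J,M)$}.
\end{equation}
(Repeated factors are always allowed in such products.) For every invariant ideal
$\af$ the module $\af M/J\af M$ is killed by $I$, so it has finite length. In
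particular $H^J_M(t)$ is defined.

\subsection{Modules with operators}
Gradings will be by $\Nb^s$, and $t^n=t_1^{n_1}\cdots t_s^{n_s}$. We write
$H_N(t)=\sum_n\ell(N_n)t^n$ when the length function $\ell$ is clear from the
context. By a {\it denominator} we mean a finite product of factors $1-t^a$ with
$a\in\Nb^s\setminus\{0\}$. The usual Hilbert--Serre induction gives the following.

\begin{lemma}\label{serre}
Let $R$ be a noetherian ring and $N$ a finitely generated graded module over
$R[y_1,\dots,y_m]$, where $\deg y_j=a_j\neq0$. Let $\Omega$ be a set of additive
operators of degree $0$ on $N$. Assume that for all $\theta\in\Omega$ and all $j$
there is a unit $u\in R$ with $\theta y_j=uy_j\theta$, and that each $N_n$ has finite
length as an $R$-module with operators $\Omega$. Then, for this length,
$\prod_j(1-t^{a_j})H_N(t)$ is a polynomial.
\end{lemma}
\begin{proof}
If $m=0$, almost all $N_n$ vanish. Otherwise the kernel and image of $y=y_m$ are
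$\Omega$-stable. An $R$-submodule $N'\subset N_n$ that contains $(\Ker y)_n$ is
$\Omega$-stable if and only if $yN'$ is. So $N_n/(\Ker y)_n$ and $yN_n$ have the same
length, and
\[
 (1-t^{a_m})H_N(t)=H_{\Coker y}(t)-t^{a_m}H_{\Ker y}(t).
\]
Both modules on the right are finite over $R[y_1,\dots,y_{m-1}]$, and we conclude by
induction.
\end{proof}

\section{Lengths in Tannakian categories}\label{sec-tannaka}
In this section $\Cc$ is a Tannakian category over a field $k$ of characteristic
$0$, $\ell$ is the length in $\Cc$, and $F$ is an algebraic closure of $k$. A graded
object of $\Cc$ has finitely many non-zero components. Graded algebras and modules
may have infinitely many, each of them an object of $\Cc$.

\begin{theorem}\label{tannaka}
Let $V$ be a graded object of $\Cc$ with $V_0=0$. There is a denominator $Q$ with the
following property. For every graded object $W$ and every graded quotient $N$ of the
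$\Sym(V)$-module $\Sym(V)\otimes W$, we have $Q(t)H_N(t)\in\Zb[t_1,\dots,t_s]$.
\end{theorem}

\subsection{Semilinear automorphisms}\label{semilinear}
For $X\in\Cc$ let $\Tc=\langle X\rangle$ be the full subcategory of subquotients of
finite sums of the objects $X^{\otimes a}\otimes(X^*)^{\otimes b}$. We use the
following results of Deligne \cite[1.12, 1.13, 6.20]{D}.
\begin{itemize}
\item $\Tc$ has a fibre functor $\omega'$ over a finite extension $k'$ of $k$.
\item Such a functor is an equivalence from $\Tc$ to the category of
finite-dimensional representations of the groupoid
$\underline{\mathrm{Aut}}^\otimes_k(\omega')$ over $k'\otimes_kk'$.
\item The scheme of tensor isomorphisms between two fibre functors on $\Tc$ over the
same field is a torsor under a linear algebraic group.
\end{itemize}
In particular, all fibre functors on $\Tc$ over $F$ are isomorphic.

We take $k'\subset F$ to be Galois over $k$ and put $\omega=F\otimes_{k'}\omega'$.
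Let $E$ be the group of semilinear tensor automorphisms of $\omega$. An element $e$
consists of some $\sigma\in\Gal(F/k)$ together with $\sigma$-semilinear bijections of
the spaces $\omega Y$, $Y\in\Tc$, that are natural in $Y$ and compatible with the
tensor structure. This is the Galois gerbe of $\Tc$, as in \cite{LR}. The elements
with $\sigma=1$ form a closed subgroup $G$ of $\GL(\omega X)$. We write $G_V$ for the
corresponding group of $\omega|_{\langle V\rangle}$, when $V\in\Tc$.

In coordinates, conjugation by $e$ has the form $g\mapsto a\sigma(g)a^{-1}$. It
preserves the Zariski topology and the set of unipotent elements. Hence it preserves
the identity component $G^\circ$ and its unipotent radical, and it permutes the Borel
subgroups. The group $\Gamma=\Gal(F/k')$ embeds in $E$ through its action on the first
factor of $F\otimes_{k'}\omega'$. Every vector has a finite $\Gamma$-orbit, and
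$G^\circ\Gamma$ is a subgroup of finite index in $E$.

Fix a Borel subgroup $B\subset G^\circ$ and let $\Lambda$ be its character group. As
$\Lambda$ is finitely generated, we can enlarge $k'$ so that $B$ and all its
characters are defined over $k'$. This changes neither $\omega$ nor $E$.

\begin{lemma}\label{galois}
\begin{enumerate}
\item For $Y\in\Tc$, the functor $\omega$ gives a bijection from the subobjects of $Y$
to the $E$-stable $F$-subspaces of $\omega Y$.
\item If $Y$ is semisimple, the unipotent radical of $G^\circ$ acts trivially on
$\omega Y$. In particular, $G^\circ$ is reductive if $X$ is semisimple.
\item With $c=[E:G^\circ\Gamma]$ we have
$\ell(Y)\leq\ell_{G^\circ}(\omega Y)\leq c\,\ell(Y)$ for all $Y\in\Tc$.
\item For $V\in\Tc$, the restriction map $G^\circ\to G_V^\circ$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The map is injective since $\omega$ is exact and faithful. An $E$-stable subspace
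is $\Gamma$-stable, so it has the form $F\otimes_{k'}Y'$ with $Y'\subset\omega'Y$. The
groupoid is the disjoint union of the schemes
$I_\tau=\underline{\mathrm{Isom}}^\otimes(\tau^*\omega',\omega')$, $\tau\in\Gal(k'/k)$.
An $F$-point of $I_\tau$ and an extension of $\tau$ to $F$ together give an element of
$E$. So all $F$-points of $I_\tau$ satisfy the closed condition that $\tau^*Y'$ be
carried into $Y'$. The torsor $I_\tau$ is of finite type, and it is reduced because the
characteristic is $0$. Thus the condition holds on all of $I_\tau$. Hence $Y'$ is a
subrepresentation, and it comes from a subobject of $Y$.

(2): We can assume that $Y$ is simple. The vectors fixed by the unipotent radical form
a non-zero $E$-stable subspace, which is $\omega Y$ by (1).

(3): Again let $Y$ be simple. A non-zero eigenspace of $B$ in $\omega Y$ is defined
over $k'$, so it contains a $\Gamma$-fixed vector $v\neq0$. By (2), $v$ generates a
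simple $G^\circ$-module, and this module is stable under $G^\circ\Gamma$. It has at
most $c$ translates under $E$. These are simple $G^\circ$-modules, and by (1) their sum
is $\omega Y$.

(4): Put $Y=V^{\oplus r}$, where $r=\dim\omega V$, and let $b\in\omega Y$ be a basis of
$\omega V$. The set $Eb$ is a finite union of $G^\circ$-orbits. The polynomials of
degree at most $m$ that vanish on it form an $E$-stable subspace of
$\omega(\Sym^{\leq m}Y^*)$. By (1) this subspace comes from a subobject, which belongs
to $\langle V\rangle$, so it is stable under $G_V$. Therefore $G_Vb$ lies in the closure
of $Eb$. Since $\dim G_Vb=\dim G_V$, the image of $G^\circ$ has dimension $\dim G_V$.
It is closed and connected, so it equals $G_V^\circ$.
\end{proof}

\subsection{Highest weight vectors}\label{weights}
Assume now that $G^\circ$ is reductive. Let $U$ be the unipotent radical of $B$ and
$\Theta$ the normalizer of $B$ in $E$. Borel subgroups are conjugate, so
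$E=G^\circ\Theta$. For $Y\in\Tc$ put
\[
 Y^+=(\omega Y)^U=\bigoplus_{\lambda\in\Lambda}Y^+_\lambda .
\]
An element $h\in\Theta$ over $\sigma$ acts on $\Lambda$ by
$(h\lambda)(b)=\sigma(\lambda(h^{-1}bh))$, and then $hY^+_\lambda=Y^+_{h\lambda}$.

Since $B$ is its own normalizer in $G^\circ$, we have $\Theta\cap G^\circ\Gamma=B\Gamma$.
So $B\Gamma$ has finite index in $\Theta$. Now $B\Gamma$ acts trivially on $\Lambda$, and
$B$ acts by scalars on $Y^+_\lambda$. It follows that
\begin{equation}\label{finite-orbits}
\begin{gathered}
 \text{$\Theta$ acts on $\Lambda$ through a finite group, and}\\
 \text{every line in $Y^+_\lambda$ has a finite $\Theta$-orbit.}
\end{gathered}
\end{equation}

Let $\Pc$ be the finite set of subgroups of $\Theta$ that contain the kernel of the
action on $\Lambda$. We order it by inclusion and let $\mu$ be its M\"obius function. For
$P\in\Pc$ let $\Lambda^P$ be the group of characters fixed by $P$, and put
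\[
 Y^+[P]=\bigoplus_{\lambda\in\Lambda^P}Y^+_\lambda .
\]
This is the space of invariants in $Y^+$ of a diagonalizable group, namely the common
kernel in the torus $B/U$ of the characters in $\Lambda^P$. We write $\ell_P$ for length
with respect to $P$-stable $F$-subspaces.

\begin{lemma}\label{moebius}
For all $Y\in\Tc$,
\[
 \ell(Y)=\sum_{\substack{P,P'\in\Pc\\ P\subset P'}}
 \frac{\mu(P,P')}{[\Theta:P]}\;\ell_P\bigl(Y^+[P']\bigr).
\]
\end{lemma}
\begin{proof}
The first part of the argument is Clifford theory; compare \cite{T} for non-split
connected groups. Taking $U$-invariants gives a $\Theta$-equivariant bijection from the
$G^\circ$-submodules of $\omega Y$ to the $\Lambda$-graded subspaces of $Y^+$. By
Lemma~\ref{galois}\,(1) and the equality $E=G^\circ\Theta$, the subobjects of $Y$
therefore correspond to the $\Theta$-stable graded subspaces of $Y^+$. To give such a
subspace is to give, for one $\lambda$ in each $\Theta$-orbit, a subspace of
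$Y^+_\lambda$ that is stable under the stabilizer $\Theta_\lambda$. Hence
\[
 \ell(Y)=\sum_{\lambda\in\Lambda}
 \frac{\ell_{\Theta_\lambda}(Y^+_\lambda)}{[\Theta:\Theta_\lambda]}
 =\sum_{P\in\Pc}\frac1{[\Theta:P]}\sum_{\Theta_\lambda=P}\ell_P(Y^+_\lambda).
\]
The sum of $\mu(P,P')$ over all $P'$ with $P\subset P'\subset\Theta_\lambda$ is $1$ if
$\Theta_\lambda=P$ and $0$ otherwise. Also $P'\subset\Theta_\lambda$ means that
$\lambda\in\Lambda^{P'}$. So the inner sum equals
$\sum_{P'\supset P}\mu(P,P')\ell_P(Y^+[P'])$.
\end{proof}

\subsection{Semi-invariants}
A non-zero vector is a {\it semi-invariant} of a group of semilinear maps if the line
that it spans is stable. The next lemma adapts Dade's construction of parameters for the
invariants of a finite group (see \cite[\S3]{Sta}).

\begin{lemma}\label{norms}
Let a group $P$ act semilinearly on a finite-dimensional $F$-space $L$, so that every
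line has a finite orbit. Then $\Sym(L)$ is finite over a subalgebra generated by finitely
many homogeneous semi-invariants of positive degree.
\end{lemma}
\begin{proof}
For $0\neq x\in L$ choose a generator of each line in the orbit of $Fx$, and let
$\nu(x)\in\Sym(L)$ be their product. It is a semi-invariant. Let $0\neq\xi\in L^*$. The
hyperplane $\Ker\xi$ is spanned by finitely many lines, so its orbit is finite. As $F$ is
infinite, there is an $x$ outside all the hyperplanes in this orbit, and then
$\nu(x)(\xi)\neq0$. Thus the origin is the only common zero of the polynomials $\nu(x)$.
Finitely many of them therefore generate an ideal of finite codimension, and the graded
Nakayama lemma gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tannaka}]
{\it Reduction to semisimple objects.} Choose finite filtrations of $V$ and $W$ by graded
subobjects with semisimple quotients, the one on $V$ once and for all. They induce
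compatible filtrations of $\Sym(V)$, of $\Sym(V)\otimes W$ and, by taking images, of $N$.
These are finite in each degree. The module $\gr N$ is a quotient of
$\Sym(\gr V)\otimes\gr W$, and $H_{\gr N}=H_N$. So we can assume that $V$ and $W$ are
semisimple. Put $S=\Sym(V)$.

\smallskip
{\it Finite generation.} If a connected reductive group acts rationally on a finitely
generated $F$-algebra, the invariants of a maximal unipotent subgroup form a finitely
generated algebra (Had\v ziev's theorem, see \cite[Th.~9.4]{G}). By Hilbert's theorem the
same is true of the invariants of a diagonalizable group. In both cases the invariants of
a finitely generated equivariant module are finitely generated over the invariant
algebra. One sees this by adjoining the module to the algebra as an ideal of square zero.

\smallskip
{\it Choice of $Q$.} Make the constructions of (\ref{semilinear}) and (\ref{weights}) for
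the category $\langle V\rangle$, and mark the results with the subscript $V$. This is
possible by Lemma~\ref{galois}\,(2). Let $P_0\in\Pc_V$. The algebra $S^+[P_0]$ is finitely
generated, so it is generated by finitely many spaces $(S_n)^+_\lambda$ with $n\neq0$ and
$\lambda\in\Lambda_V^{P_0}$. Each of them is $P_0$-stable, and by \eqref{finite-orbits}
Lemma~\ref{norms} applies to it. Taking the non-zero images in $S^+[P_0]$ of the resulting
elements, we get a finite set $\mathbf y(P_0)$ of $P_0$-semi-invariants, homogeneous of
non-zero degree, such that $S^+[P_0]$ is finite over $F[\mathbf y(P_0)]$. Put
\[
 Q(t)=\prod_{P_0\in\Pc_V}\ \prod_{y\in\mathbf y(P_0)}(1-t^{\deg y}).
\]
This does not involve $W$ or $N$.

\smallskip
{\it Conclusion.} Now let $\Tc=\langle V\oplus W\rangle$. It contains all $S_n$ and $N_n$,
and its group $G^\circ$ is reductive. Identify $\omega|_{\langle V\rangle}$ with
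$\omega_V$, and let $\rho:E\to E_V$ be the restriction map. By Lemma~\ref{galois}\,(4),
$\rho$ maps Borel subgroups of $G^\circ$ onto Borel subgroups of $G_V^\circ$, and we can
choose $B$ with $\rho(B)=B_V$. Then $\rho(U)=U_V$, so $S^+$ is the same algebra as before.
Moreover $\rho(\Theta)\subset\Theta_V$, and the inclusion $\Lambda_V\subset\Lambda$ is
$\Theta$-equivariant.

Let $P\subset P'$ be members of $\Pc$. Let $P_0\in\Pc_V$ be the group generated by
$\rho(P')$ and the kernel of the action of $\Theta_V$ on $\Lambda_V$. The weights of $S^+$
lie in $\Lambda_V$, and $\Lambda_V\cap\Lambda^{P'}=\Lambda_V^{P_0}$. Hence
$S^+[P']=S^+[P_0]$. The module $N^+[P']$ is finitely generated over this algebra, and so
also over $F[\mathbf y(P_0)]$. The elements of $\mathbf y(P_0)$ are semi-invariants of $P$,
since $\rho(P)\subset P_0$. Lemma~\ref{serre}, with $R=F$ and $\Omega=P$, shows that
\[
 Q(t)\sum_n\ell_P\bigl(N_n^+[P']\bigr)t^n
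\]
is a polynomial. By Lemma~\ref{moebius}, $QH_N$ is a finite linear combination of these
polynomials. Its coefficients are integers because those of $Q$ and $H_N$ are.
\end{proof}

\section{Hilbert series}\label{sec-hilbert}
\subsection{Rationality}
Let $S$ be a commutative $\Nb^s$-graded $A$-algebra, generated by finitely many homogeneous
elements $x_1,\dots,x_m$ of non-zero degrees $a_1,\dots,a_m$. Assume that each $S_n$ is a
$\g$-module and that the maps $A\to S$ and $S\otimes_AS\to S$ are $\g$-linear. An
{\it $(S,\g)$-module} is a finitely generated graded $S$-module $N$ whose components are
$\g$-modules, such that $S\otimes_AN\to N$ is $\g$-linear. By
Proposition~\ref{finite-length}, applied to the finitely many components that generate $N$,
all $N_n$ have finite length if and only if $N$ is killed by a product of $\g$-maximal
ideals. So the following theorem covers every $(S,\g)$-module that has a Hilbert series.

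\begin{theorem}\label{graded}
Let $\Sigma$ be a finite set of $\g$-maximal ideals. There is a denominator $Q$ such that
\[
 Q(t)\sum_n\ell_\g(N_n)t^n\in\Zb[t_1,\dots,t_s]
\]
for every $(S,\g)$-module $N$ that is killed by a product of members of $\Sigma$. One can
take $Q=\prod_{\pf\in\Sigma}Q_\pf$, where $Q_\pf=\prod_j(1-t^{pa_j})$ if $A/\pf$ has
characteristic $p>0$.
\end{theorem}
\begin{proof}
If $\pf_1\cdots\pf_rN=0$, filter $N$ by the $(S,\g)$-submodules $\pf_1\cdots\pf_iN$. By
additivity it suffices to find, for each $\pf\in\Sigma$, a denominator $Q_\pf$ for all
modules killed by $\pf$. Put $R=A/\pf$.

If $R$ has characteristic $p>0$, multiplication by $x_j^p$ on such a module $N$ commutes with
$\g$. Since $N$ is finite over $R[x_1^p,\dots,x_m^p]$, Lemma~\ref{serre} applies with
$\Omega=\g$.

If $R$ has characteristic $0$, let $V$ be the sum of the modules $S_a/\pf S_a$ for
$a\in\{a_1,\dots,a_m\}$. Let $W$ be a finite sum of components of $N$ that generates $N$.
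These are graded objects of $\Cc_\pf$, and $N$ is a quotient of $\Sym_R(V)\otimes_RW$. Now
use Proposition~\ref{simple}\,(3) and Theorem~\ref{tannaka}.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a commutative noetherian ring, $\g$ a Lie algebroid over $A$, and $M$ a finite
$\g$-module. Let $J$ be an ideal of definition for $M$, with $M\neq JM$.
\begin{enumerate}
\item There are integers $q\geq1$ and $d\geq0$ such that
\[
 H^J_M(t)=\frac{f(t)}{(1-t^q)^d},\qquad f\in\Zb[t],\quad f(1)>0 .
\]
\item For high $n$ the function $\ell_\g(M/J^{n+1}M)$ is a quasi-polynomial whose period
divides $q$. Its leading term is $e\,n^d/d!$, where $e=f(1)/q^d$.
\item One can choose $q$ so that it depends on $M$ only through $\Sigma(J,M)$. If $A$ is
local or $\ell_\g(A/J)<\infty$, one can choose it independently of $M$.
\item If the rings $A/\pf$, $\pf\in\Sigma(J,M)$, all have positive characteristic, one can
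take for $q$ the product of the distinct characteristics.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{killed}, Theorem~\ref{graded} applies to $S=\bigoplus J^n/J^{n+1}$,
$N=\bigoplus J^nM/J^{n+1}M$ and $\Sigma=\Sigma(J,M)$, with all $a_j=1$. Let $q$ be a common
multiple of the exponents in the factors of $Q$. Then $H=H^J_M$ is rational and its poles are
$q$th roots of unity. This choice of $q$ gives (4) and the first assertion of (3). If $A$ is
local or $\ell_\g(A/J)<\infty$, only finitely many $\g$-maximal ideals contain $J$, and we can
let $\Sigma$ consist of all of them. This gives the rest of (3).

The series $H$ is non-zero and has non-negative coefficients. Let $d\geq0$ be the order of its
pole at $t=1$. Since $|H(t)|\leq H(|t|)$ for $|t|<1$, no pole has order greater than $d$. So
$f=(1-t^q)^dH$ is a polynomial with $f(1)>0$, which proves (1).

The generating function of $\ell_\g(M/J^{n+1}M)$ is $H(t)/(1-t)$. At $t=1$ its leading term is
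$f(1)q^{-d}(1-t)^{-d-1}$, and its other poles have order at most $d$. Expansion in partial
fractions gives (2).
\end{proof}

\begin{corollary}\label{several}
Let $J_1,\dots,J_s$ be ideals of definition for $M$, and write
$J^n=J_1^{n_1}\cdots J_s^{n_s}$. Then $\sum_{n\in\Nb^s}\ell_\g(M/J^nM)t^n$ is a polynomial
divided by a denominator.
\end{corollary}
\begin{proof}
The product of the series with $1-t_1$ is
\[
 \sum_{n_1=0}\ell_\g(M/J^nM)t^n+t_1\sum_n\ell_\g(J^nM/J_1J^nM)t^n .
\]
For the first sum use induction on $s$. For the second use \eqref{killed} and
Theorem~\ref{graded} with $S=\bigoplus_nJ^n$.
\end{proof}

\subsection{The dimension}
Let $\pf\in\Sigma(J,M)$ and assume that $R=A/\pf$ has characteristic $0$. The conormal module
$V=\pf/\pf^2$ is an object of $\Cc_\pf$. We call the group
$G_\pf=G_V\subset\GL(\omega V)$ of (\ref{semilinear}) its {\it differential Galois group}. By
Proposition~\ref{simple}\,(2), the submodules of an object of $\Cc_\pf$ correspond bijectively
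to those of its extension to the fraction field of $R$, so this is the usual differential
Galois group over that field.

Put $S=\Sym_R(V)$ and $N=\bigoplus\pf^nM/\pf^{n+1}M$, and let $\af\subset S$ be the annihilator
of $N$. Since $N$ is generated in degree $0$, we have
\begin{equation}\label{ann}
 \af_n=\Ker(S_n\to N_0^*\otimes_RN_n),
\end{equation}
which is a subobject of $S_n$. So $\omega\af$ is a $G_\pf$-stable ideal of $\Sym(\omega V)$.
We denote its zero set by $C_\pf(M)\subset(\omega V)^*$.

Let $U_\pf$ be a maximal unipotent subgroup of a Levi subgroup of $G_\pf^\circ$. By Mostow's
theorem \cite{Mo}, Levi subgroups exist and are conjugate in characteristic $0$. So $U_\pf$ is
unique up to conjugation by $G_\pf^\circ$, a group that preserves each irreducible component of
$C_\pf(M)$.

\begin{theorem}\label{dimension}
The integer $d$ in Theorem~\ref{main} is the maximum of the following numbers $d_\pf(M)$, for
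$\pf\in\Sigma(J,M)$.
\begin{enumerate}
\item If $A/\pf$ has positive characteristic, then $d_\pf(M)=\dim M_\mf$, where $\mf$ is the
maximal ideal $\sqrt\pf$.
\item If $A/\pf$ has characteristic $0$, then
\[
 d_\pf(M)=\max_Z\bigl(\dim Z-\max_{z\in Z}\dim U_\pf z\bigr),
\]
where $Z$ runs over the irreducible components of $C_\pf(M)$. Moreover
$\dim C_\pf(M)=\dim M_\pf$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $I$ be the intersection of the ideals in $\Sigma(J,M)$, which is also their product. Then
$J\subset I$, and $I^bM\subset JM$ for some $b$, by \eqref{killed}. Hence
\[
 \ell_\g(M/I^nM)\leq\ell_\g(M/J^nM)\leq\ell_\g(M/I^{bn}M),\qquad
 M/I^nM=\bigoplus_\pf M/\pf^nM .
\]
Also $M\neq\pf M$, since $\Ann M\subset\pf$. So we can assume that $J=\pf$. In either
characteristic put $R=A/\pf$ and $N=\bigoplus\pf^nM/\pf^{n+1}M$.

(1): Let $x_1,\dots,x_m$ generate $\pf/\pf^2$. A finite sum $W$ of components of $N$ generates
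$N$ over $R[x_1^p,\dots,x_m^p]$. Monomials in the $x_j^p$ act by $\g$-linear maps, so every $N_n$
is a quotient of a direct sum of copies of $W$. Its composition factors therefore have
$A$-length at most $\ell_A(W)<\infty$, and
\[
 \ell_\g(N_n)\leq\ell_A(N_n)\leq\ell_A(W)\,\ell_\g(N_n).
\]
Thus $d$ is the degree of the ordinary Hilbert--Samuel polynomial of $M$ for the $\mf$-primary
ideal $\pf$, which is $\dim M_\mf$.

(2): Apply (\ref{semilinear}) to $\Tc=\langle V\oplus N_0\rangle$. By \eqref{ann} and the
exactness of $\omega$, the annihilator of $\omega N$ in $\omega S$ is $\omega\af$. The dimension
of $\omega N_n$ is the rank of $N_n$, so $\omega N$ has the same Hilbert function as the
associated graded module of $M_\pf$. This gives $\dim C_\pf(M)=\dim M_\pf$.

Let $L$ be a Levi subgroup of $G^\circ$ and $U$ a maximal unipotent subgroup of $L$. By
Lemma~\ref{galois}\,(4), the image of $L$ is a Levi subgroup of $G_\pf^\circ$. So we can assume
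that $U$ maps onto $U_\pf$. Simple $G^\circ$-modules remain simple over $L$, and hence
$\ell_{G^\circ}(\omega N_n)=\dim(\omega N_n)^U$. By Lemma~\ref{galois}\,(3), $d$ is the order of
the pole at $t=1$ of the ordinary Hilbert series of $(\omega N)^U$. This is a finitely generated
module over the finitely generated algebra $D=(\omega S)^U$, so $d$ is its Krull dimension.

Suppose that $x\in D$ kills $(\omega N)^U$. Then the localization $(\omega N)_x$ is a rational
$U$-module without non-zero invariants, so it vanishes. Hence a power of $x$ lies in
$\omega\af$. It follows that the radical of the annihilator of $(\omega N)^U$ is
\[
 D\cap\sqrt{\omega\af}=\bigcap_Z\bigl(D\cap I(Z)\bigr),
\]
where $I(Z)$ is the ideal of the component $Z$. This ideal is $L$-stable, so complete
reducibility gives $D/(D\cap I(Z))=F[Z]^U$. Therefore $d=\max_Z\dim F[Z]^U$.

The ideal of denominators of a $U$-invariant rational function on $Z$ is non-zero and
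$U$-stable, so it contains a non-zero invariant. Thus $F(Z)^U$ is the fraction field of
$F[Z]^U$. By Rosenlicht's theorem \cite{Ro}, its transcendence degree is
$\dim Z-\max_{z\in Z}\dim Uz$.
\end{proof}

\begin{corollary}
In the situation of Theorem~\ref{dimension}\,(2),
\[
 \dim M_\pf-\dim U_\pf\leq d_\pf(M)\leq\dim M_\pf .
\]
If $A_\pf$ is regular, then $d_\pf(A)=\dim A_\pf$ if and only if $G_\pf^\circ$ is solvable.
\end{corollary}
\begin{proof}
The inequalities are immediate. If $A_\pf$ is regular and $M=A$, then each $\af_n$ has rank $0$,
so $C_\pf(A)=(\omega V)^*$. The connected group $U_\pf$ acts faithfully on this space. All its
orbits are points if and only if it is trivial, that is, if and only if $G_\pf^\circ$ is solvable.
\end{proof}

\section{Examples}\label{sec-examples}
\subsection{Periods}
\begin{example}\label{dihedral}
Let $A=M=\Cb[z,x,y]_{(z,x,y)}$, $J=(x,y)$ and $\g=A\delta$, where
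\[
 \delta=\partial_z+y\partial_x+\frac{zy-a^2x}{1-z^2}\,\partial_y,\qquad
 a=\frac1{2m},\quad m\geq3 .
\]
The ring is allowed, $J$ is $\g$-maximal, and the fibre Lie algebra is $0$. The module
$V=J/J^2$ corresponds to the equation $(1-z^2)u''-zu'+a^2u=0$. Its solutions are spanned by $v$
and $v^{-1}$, where $2z=v^{2m}+v^{-2m}$. So the Galois group is dihedral of order $4m$, in its
standard representation. In the $n$th symmetric power of this representation, each pair of weights
$\pm j$, with $0<j\leq n$ and $j\equiv n\bmod2$, spans a subrepresentation. It is reducible exactly
when $m$ divides $j$. For even $n$ there is also a line of weight $0$. Since
$J^n/J^{n+1}=\Sym^n(V)$, we get
\[
 H^J_A(t)=\frac1{1-t^2}\Bigl(\frac1{1-t}+\frac{t^m}{1-t^m}\Bigr),\qquad
 d=2,\quad e=\frac{m+1}{2m}.
\]
Thus $m$ divides $q$. So in characteristic $0$ the period cannot be bounded in terms of $A$, $J$
and the number of generators of $\g$.

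A Lie algebra acting on a plane over an algebraically closed field of characteristic $0$ has an
image that is solvable or contains $\Sl_2$. The lengths of the symmetric powers then give
$(1-t)^{-2}$ or $(1-t)^{-1}$. The series above therefore does not come from the symmetric powers
of any two-dimensional module over a fibre Lie algebra.
\end{example}

\begin{example}
Keep $A$ and $J$, but take $\delta=\partial_z+y\partial_x+zx\partial_y$. This gives the Airy
equation, whose Galois group is $\SL_2$. Then $H^J_A(t)=(1-t)^{-1}$, and
Theorem~\ref{dimension} reads $d=2-1$. The fibre Lie algebra is again $0$, so it would give the
wrong dimension $2$.
\end{example}

\begin{example}
Let $A=\mathbf F_p[x,y]_{(x,y)}$, with maximal ideal $\mf$, and let
$\g=\mf\partial_x+\mf\partial_y$. It acts on $\mf^n/\mf^{n+1}$ through $\mathfrak{gl}_2$. Each of
the $2p-1$ non-zero components of $\mathbf F_p[x,y]/(x^p,y^p)$ is simple. Indeed, its monomials
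have distinct eigenvalues under $x\partial_x$, and $x\partial_y$ and $y\partial_x$ map them to
non-zero multiples of their neighbours. Filtering by the powers of $(x^p,y^p)$, we get
\[
 H^\mf_A(t)=\frac{1-t^{2p-1}}{(1-t)(1-t^p)^2}.
\]
This has poles at all $p$th roots of unity, so the period in Theorem~\ref{main}\,(4) is optimal.
\end{example}

\subsection{The remaining hypotheses}
\begin{example}
Theorem~\ref{tannaka} is false in positive characteristic, although Theorem~\ref{main} holds there.
Let $V$ be the standard representation of the algebraic group $\SL_2$ in characteristic $2$; the
growth of its symmetric powers is computed in \cite[Ex.~7.1.3]{CEO}. Write $S^n=\Sym^n(V)$, and
let $(1)$ denote the Frobenius twist. Comparison of characters gives
\[
 [S^{2n+1}]=[V\otimes(S^n)^{(1)}],\qquad[S^{2n}]=[(S^n)^{(1)}]+[(S^{n-1})^{(1)}].
\]
By Steinberg's tensor product theorem, the series of lengths satisfies $H(t)=(1+t+t^2)H(t^2)$. So
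$H(t)/H(t^2)\to3$ as $t\to1$. For a rational function this limit is a power of $2$.
\end{example}

\begin{example}
The assumption that $M$ is finite over $A$ cannot be replaced by the finiteness of all the lengths.
Let $V$ be the standard representation of $\SL_2(\Cb)$. By \cite{Bi} there is a monoidal,
non-symmetric fibre functor $\Phi$ on the representations of $\SL_2(\Cb)$ with $\dim\Phi(V)=3$. By
\cite{U} it has the form $\Phi(Y)=(Y\otimes\Bc)^{\SL_2}$ for a Hopf--Galois object $\Bc$, which is an
associative algebra with a rational action of $\SL_2$. Taking invariants is then an equivalence from
equivariant $\Bc$-modules to vector spaces \cite{Sch}.

Let $A$ be the localization of $\Sym(V)$ at the origin, with maximal ideal $\mf$. Put
$\g=A\otimes(\Bc\rtimes\Sl_2)$ and $M=A\otimes\Bc$. Here $\Bc$ has the commutator bracket, acts as
zero on $A$, and acts on $M$ by left multiplication. Then
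$\ell_\g(\mf^nM/\mf^{n+1}M)=\dim\Phi(\Sym^nV)$. The Clebsch--Gordan rule gives
$H^\mf_M(t)=(1-3t+t^2)^{-1}$, so the lengths grow exponentially.
\end{example}

The Lie algebroid in the last example is not finitely generated, and we do not know the answer to
the following.

\begin{question}
Let $\g$ be finitely generated over $A$, and let $M$ be a $\g$-module, not necessarily finite, such
that all $J^nM/J^{n+1}M$ have finite length. Is $\ell_\g(M/J^{n+1}M)$ a quasi-polynomial for
high $n$?
\end{question}

\end{document}
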